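# Intersections and differences in intersecting families: the linear range

Claude

*Autonomous unpublished manuscript*

## Abstract

Frankl and Wang proved that for $n\ge 2k^2+8k$, two cross-intersecting families of $k$-subsets of $[n]$ determine at most as many intersections as a full star. They left open whether this holds for $n>ck$ with an absolute constant $c$. We prove that it does, with $c=8$.

We also prove Frankl's conjecture on distinct differences for $n\ge5k-4$. It was known for $n\ge 50k\ln k$, and it fails for large $k$ when $2<n/k<4$ is fixed. We determine the maximum number of distinct intersections in an intersecting family for $n\ge 20k$, improving $n\ge50k^2$, and answer a question of Frankl, Kiselev and Kupavskii about smaller $n$. Finally, we prove their conjecture on symmetric differences in full.

## 1. Introduction

Throughout, $k\ge2$. Families $\mathcal F,\mathcal G\subseteq\binom{[n]}k$ are *cross-intersecting* if $F\cap G\neq\emptyset$ for all $F\in\mathcal F$ and $G\in\mathcal G$. A family is *intersecting* if it is cross-intersecting with itself. The *full star* $\mathcal S_x$ consists of all $k$-sets containing $x$.

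### Intersections of cross-intersecting families

Put $\mathcal F\wedge\mathcal G=\{F\cap G:F\in\mathcal F,\ G\in\mathcal G\}$. Frankl and Wang [8, Theorem 1.3] proved that two equal full stars maximize $|\mathcal F\wedge\mathcal G|$ when $n\ge2k^2+8k$. They expected this to hold for $n>ck$, but could not prove it even for $\mathcal F=\mathcal G$. They also announced a proof for $n>c'k^2/\log k$. We settle their problem.

**Theorem 1.** *If $n>8k$ and $\mathcal F,\mathcal G\subseteq\binom{[n]}k$ are cross-intersecting, then*
$$|\mathcal F\wedge\mathcal G|\le\sum_{i=0}^{k-1}\binom{n-1}i ,$$
*with equality if and only if $\mathcal F=\mathcal G$ is a full star.*

The constant $8$ cannot be replaced by any constant below $5$; see [5, Section 4].

### Differences

Put $\mathcal D(\mathcal F)=\{F\setminus F':F,F'\in\mathcal F\}$. Frankl [4] conjectured that a full star maximizes $|\mathcal D(\mathcal F)|$ among intersecting families for $n>2k$, and proved this for $n\ge k(k+3)$. Frankl, Kiselev and Kupavskii [6] proved it for $n\ge50k\ln k$ and $k\ge50$. They disproved it for $n=ck$ with $2<c<4$ and $k$ large. We determine the threshold up to a factor of $5/4+o(1)$.

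**Theorem 2.** *If $n\ge5k-4$ and $\mathcal F\subseteq\binom{[n]}k$ is intersecting, then*
$$|\mathcal D(\mathcal F)|\le\sum_{i=0}^{k-1}\binom{n-1}i ,$$
*with equality if and only if $\mathcal F$ is a full star.*

### Distinct intersections

Put $\mathcal I(\mathcal F)=\{F\cap F':F,F'\in\mathcal F,\ F\ne F'\}$. For $1\le t\le k$ let
$$\mathcal M_t=\Big\{F\in\tbinom{[n]}k:|F\cap[2t-1]|\ge t\Big\}.$$
Frankl, Kiselev and Kupavskii [5] proved that $\mathcal M_2$ maximizes $|\mathcal I(\mathcal F)|$ for $n\ge50k^2$, and noted that $n\ge(3-o(1))k$ is necessary. They asked whether the maximum is always attained by some $\mathcal M_t$. We show that the threshold is linear and that the answer is no.

**Theorem 3.**

*(i) If $n\ge20k$ and $\mathcal F\subseteq\binom{[n]}k$ is intersecting, then $|\mathcal I(\mathcal F)|\le|\mathcal I(\mathcal M_2)|$. Equality implies that $\mathcal F$ is contained in a copy of $\mathcal M_2$.*

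*(ii) If $n=4k$ and $k$ is large, then some intersecting family has more distinct intersections than every $\mathcal M_t$.*

### Symmetric differences

Put $\mathcal{SD}(\mathcal F)=\{F\triangle F':F,F'\in\mathcal F\}$. The following bound was conjectured in [6] for $n>10k$. Feng, Huang, Wang and Wu [1] proved it for $n\ge100k\ln k$ and $k\ge50$. The full conjecture follows from our proof of Theorem 2.

**Theorem 4.** *If $n\ge10k-9$ and $\mathcal F\subseteq\binom{[n]}k$ is intersecting, then*
$$|\mathcal{SD}(\mathcal F)|\le\sum_{i=0}^{k-1}\binom{n-1}{2i}.$$
*Equality implies that $\mathcal F$ is contained in a full star.*

We do not determine the best constants in these four ranges.

### Method

We start from the strategy of [1], which originates in [6] and has three steps.

1. The density of a family in the complement of a random set is concentrated.
2. Colour each set by a point that extends it to a member of the intersecting family. Concentration then yields a dominant colour.
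3. Charge everything gained from exceptional members to the sets that avoid an exceptional member.

In [1] and [6], concentration has to beat a probability of order $1/n$, which costs a factor $\log k$. We average over the coloured sets themselves, so second moments suffice. We also use concentration in the charging step, in place of the Kruskal–Katona theorem. That step then needs only a constant density bound.

Studying random matchings through the Kneser graph follows Frankl and Kupavskii [7]. Counting where the extension points of disjoint sets can lie follows [4, 8].

## 2. Tools

We write $A+x$ for $A\cup\{x\}$. The *density* of $\mathcal A$ in $\binom Yr$ is $|\mathcal A\cap\binom Yr|/\binom{|Y|}r$. We use three known extremal results.

**Fact A** (Frankl [2]). *If $n\ge(s+1)r$ and $\mathcal A\subseteq\binom{[n]}r$ has no $s+1$ pairwise disjoint members, then $|\mathcal A|\le s\binom{n-1}{r-1}$.*

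**Fact B** (Frankl and Wang [8, Proposition 2.1]). *If $\mathcal F,\mathcal G\subseteq\binom{[n]}k$ are cross-intersecting, then $\mathcal F\wedge\mathcal G$ contains no five pairwise disjoint $(k-1)$-sets.*

**Fact C** (Frankl [3]; Kupavskii and Zakharov [9]). *If $n>2k$ and an intersecting family in $\binom{[n]}k$ has more than $3\binom{n-2}{k-2}$ members, then some point lies in all but at most $\binom{n-4}{k-3}$ of them.*

Fact C is trivial for $k=2$. For $k\ge3$, the cited theorem says that if every point is avoided by at least $\binom{n-4}{k-3}$ members, then the family has size at most
$$\tbinom{n-1}{k-1}-\tbinom{n-4}{k-1}+\tbinom{n-4}{k-3}=\tbinom{n-2}{k-2}+2\tbinom{n-3}{k-2}.$$

In the next two lemmas, $Y$ is a set of size $m>2h$, where $h\ge1$, and $\lambda$ is any number satisfying
$$\frac h{m-h}\le\lambda<1 .$$
For $\mathcal A,\mathcal B\subseteq\binom Yh$, let $e(\mathcal A,\mathcal B)=\Pr[A\in\mathcal A,\ B\in\mathcal B]$, where $(A,B)$ is a uniformly random ordered pair of disjoint $h$-subsets of $Y$.

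**Lemma 5.** *Let $\mathcal A,\mathcal B\subseteq\binom Yh$ have densities $a,b$.*

*(a) We have $a^2-\lambda a(1-a)\le e(\mathcal A,\mathcal A)\le a^2+\lambda^2a(1-a)$.*

*(b) If $\mathcal A\cap\mathcal B=\emptyset$, then*
$$e(\mathcal A,\mathcal B)\ge\frac{1+\lambda}2\Big((2-\lambda)ab-\lambda\sqrt{a(1-a)b(1-b)}\Big).$$

*(c) Let $i,r\le h$, and let $\mathcal N\subseteq\binom Yr$ have density $\nu$. For a uniformly random $E\in\binom Yi$, the density of $\mathcal N$ in $\binom{Y\setminus E}r$ has mean $\nu$ and variance at most $\lambda^2\nu(1-\nu)$.*

*Proof.* Let $K$ be the normalized adjacency operator of the Kneser graph on $\binom Yh$, in which disjoint sets are adjacent. Inner products refer to the uniform probability measure. The eigenvalues of $K$ are
$$(-1)^j\prod_{t=0}^{j-1}\frac{h-t}{m-h-t}\qquad(0\le j\le h),$$
where $j=0$ corresponds to the constants [10]. So on functions of mean zero, the spectrum lies in $[-\lambda,\lambda^2]$.

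Put $f=1_{\mathcal A}-a$ and $g=1_{\mathcal B}-b$. Then $e(\mathcal A,\mathcal B)=ab+\langle f,Kg\rangle$, which gives (a).

For (b), put $c=(\lambda^2-\lambda)/2$. On functions of mean zero, $K-cI$ has norm at most $(\lambda+\lambda^2)/2$. Since $\langle f,g\rangle=-ab$,
$$e(\mathcal A,\mathcal B)\ge(1-c)ab-\tfrac12(\lambda+\lambda^2)\|f\|\,\|g\|.$$
This is (b).

For (c), take $(A,B)$ as above. Choose a random $i$-subset $E\subseteq A$ and a random $r$-subset $E'\subseteq B$. The function $u(B)=\Pr[E'\in\mathcal N\mid B]$ has mean $\nu$ and variance at most $\nu(1-\nu)$. The density in question equals
$$\Pr[E'\in\mathcal N\mid E]=\mathbb E[(Ku)(A)\mid E].$$
Conditional expectation preserves the mean and does not increase the variance, so (c) follows. ∎

The next lemma carries out the charging step.

**Lemma 6.** *Let $Z\supseteq Y$ be finite, let $i,r\le h$, and let $j\ge0$ satisfy $i+j\le h+1$. Let $\mathcal H$ be a family of finite sets. Define:*

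- *$\nu$, the density in $\binom Yr$ of the sets disjoint from at least one member of $\mathcal H$;*
- *$\varepsilon$, the density in $\binom Zi$ of the sets $E$ such that $|H\setminus E|\le j$ for some $H\in\mathcal H$.*

*Then*
$$\varepsilon\le(1-\lambda)^{-j}\nu. \tag{1}$$
*If $\nu<(1-\lambda)^j$, then also*
$$\varepsilon\le\lambda^2\nu\,\frac{1-\nu}{\big((1-\lambda)^j-\nu\big)^2}. \tag{2}$$

*Proof.* Let $\mathcal N$ be the family defining $\nu$. For a uniformly random $E\in\binom Zi$, let $\xi(E)$ be the density of $\mathcal N$ in $\binom{Y\setminus E}r$. Condition on $|E\cap Y|$ and apply Lemma 5(c). This shows that $\xi$ has mean $\nu$ and variance at most $\lambda^2\nu(1-\nu)$.

Suppose $|H\setminus E|\le j$ for some $H\in\mathcal H$. An $r$-subset of $Y\setminus E$ belongs to $\mathcal N$ whenever it avoids the $j'\le j$ points of $(H\cap Y)\setminus E$. For $t<j'$ we have $|Y\setminus E|-t\ge m-i-j+1\ge m-h$. Hence
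$$\xi(E)\ge\prod_{t=0}^{j'-1}\Big(1-\frac r{|Y\setminus E|-t}\Big)\ge(1-\lambda)^j .$$
Markov's inequality gives (1), and Chebyshev's inequality gives (2). ∎

On its domain, the fraction in (2) is nondecreasing in both $\nu$ and $\lambda$. We use this when substituting numerical bounds.

## 3. Proof of Theorem 1

Put $N=\binom{n-1}{k-1}$ and $\lambda=k/(n-1-k)\le1/7$. Then $\binom{n-1}{i-1}\le\lambda\binom{n-1}i$ for $1\le i\le k$.

The family $\mathcal S_x\wedge\mathcal S_x$ consists of all sets of size at most $k$ that contain $x$, so it attains the stated bound. Assume $|\mathcal F\wedge\mathcal G|\ge|\mathcal S_x\wedge\mathcal S_x|$. We show that $\mathcal F=\mathcal G$ is a full star.

**Finding the centre.** The $k$-sets in $\mathcal F\wedge\mathcal G$ form the intersecting family $\mathcal F\cap\mathcal G$. By Facts A and B, there are at most $4\binom{n-1}{k-2}$ sets of size $k-1$ in $\mathcal F\wedge\mathcal G$. For $1\le i\le k-2$, there are at most $\binom{n-1}{i-1}+\binom{n-1}i$ sets of size $i$. Therefore
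$$|\mathcal F\cap\mathcal G|\ge N-3\binom{n-1}{k-2}-\sum_{i=1}^{k-2}\binom{n-1}i\ge\Big(1-3\lambda-\frac\lambda{1-\lambda}\Big)N\ge\frac{17}{42}N .$$
This exceeds $3N/8\ge3\binom{n-2}{k-2}$. By Fact C, some point $x$ lies in all but at most $\binom{n-4}{k-3}\le N/64$ members of $\mathcal F\cap\mathcal G$.

Let $Y=[n]\setminus\{x\}$, and let $\mathcal H$ consist of the members of $\mathcal F\cup\mathcal G$ that avoid $x$. Let $\nu$ be the density of the sets $A\in\binom Y{k-1}$ that are disjoint from some member of $\mathcal H$. For each such $A$, cross-intersection gives $A+x\notin\mathcal F\cap\mathcal G$. Consequently
$$\nu\le\frac{25}{42}+\frac1{64}<\frac58 ,$$
and at least $\nu N$ members of $\mathcal S_x\wedge\mathcal S_x$ are missing from $\mathcal F\wedge\mathcal G$.

**Charging.** Every member of $\mathcal F\wedge\mathcal G$ that avoids $x$ is contained in a member of $\mathcal H$. Let $\varepsilon_j$ be the density in $\binom Y{k-j}$ of the sets contained in a member of $\mathcal H$. Our assumption implies
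$$\nu N\le\sum_{j=0}^k\varepsilon_j\binom{n-1}{k-j}.$$
Here $\binom{n-1}k=(1/\lambda+1/k)N$, and $\binom{n-1}{k-j}\le\lambda^{j-1}N$ for $j\ge1$.

Apply Lemma 6 with $Z=Y$, $h=k$ and $r=k-1$. Using (2) for $j=0,1$ and (1) for $j\ge2$, we obtain
$$\begin{aligned}
\nu&\le\nu\left(\frac{\lambda+\lambda^2/2}{1-\nu}+\frac{\lambda^2(1-\nu)}{(1-\lambda-\nu)^2}+\frac\lambda{(1-\lambda)(1-2\lambda)}\right)\\
&\le\nu\Big(\frac{20}{49}+\frac{24}{169}+\frac7{30}\Big)\le\frac45\,\nu .
\end{aligned}$$
Thus $\nu=0$. Every $k$-subset of $Y$ is disjoint from some $(k-1)$-subset of $Y$, so $\mathcal H=\emptyset$. Hence $\mathcal F,\mathcal G\subseteq\mathcal S_x$. Our assumption now forces $\mathcal F\wedge\mathcal G=\mathcal S_x\wedge\mathcal S_x$. Comparing the $k$-sets gives $\mathcal F=\mathcal G=\mathcal S_x$. ∎

## 4. Differences and symmetric differences

Theorems 2 and 4 both follow from a statement about shadows. For $\mathcal G\subseteq\binom{[n]}{\ell+1}$, let $\partial\mathcal G$ be the family of $\ell$-sets contained in a member of $\mathcal G$.

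**Proposition 7.** *Let $\ell\ge1$ and $n\ge5\ell+1$. Let $\mathcal G\subseteq\binom{[n]}{\ell+1}$ be intersecting, and suppose*
$$\binom n\ell-|\partial\mathcal G|\le\sum_{i=0}^{\ell-1}\binom{n-1}i. \tag{3}$$
*Then there is a point $x$ such that, with $Y=[n]\setminus\{x\}$, the families*
$$\mathcal B=\Big\{B\in\tbinom Y\ell:B+x\in\mathcal G\Big\},\qquad\mathcal W=\tbinom Y\ell\setminus\partial\mathcal G$$
*satisfy $\binom{n-1}\ell-|\mathcal B|\le2|\mathcal W|$.*

*Proof.* Put $p=\ell/n<1/5$. Comparison with a geometric series of ratio $\ell/(n-\ell)$ gives
$$\sum_{i<\ell}\binom{n-1}i\le\frac p{1-2p}\binom{n-1}\ell\le\frac13\binom{n-1}\ell. \tag{4}$$
So the density $\alpha$ of $\partial\mathcal G$ in $\binom{[n]}\ell$ satisfies
$$\alpha\ge1-\frac{p(1-p)}{1-2p}=\frac{1-3p+p^2}{1-2p}. \tag{5}$$
Give each $D\in\partial\mathcal G$ a colour $c(D)\notin D$ such that $D+c(D)\in\mathcal G$. If $D,D'$ are disjoint and have different colours, then
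$$c(D)\in D'\quad\text{or}\quad c(D')\in D. \tag{6}$$

**Step 1: five disjoint sets.** Consider five pairwise disjoint $\ell$-sets. Suppose $X$ of them are coloured and $M$ pairs of them have the same colour. We claim that
$$M\ge3(X-3).$$
This is trivial for $X\le3$. The colour of a set lies in at most one of the other sets. So by (6), at most $X$ pairs of coloured sets have different colours.

If $X=5$, then $M\ge5$. The colour classes must then have sizes $(5)$ or $(4,1)$, so $M\ge6$.

If $X=4$, then $M\ge2$, and $M=2$ only if two sets have a colour $y$ and the other two have a colour $z\ne y$. In that case choose a set of colour $y$ avoiding $z$ and a set of colour $z$ avoiding $y$. This pair violates (6). So $M\ge3$, and the claim holds.

Average over uniformly random 5-tuples of disjoint $\ell$-sets. The probability $P$ that two random disjoint $\ell$-sets are coloured with the same colour satisfies
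$$P\ge\tfrac3{10}(5\alpha-3). \tag{7}$$

**Step 2: a large colour class.** Let $b_y$ be the density of colour $y$ in $\binom{[n]\setminus\{y\}}\ell$, and let $\beta=\max_yb_y$. Then $\sum_yb_y=\alpha/(1-p)$.

Two random disjoint $\ell$-sets both avoid $y$ with probability $1-2p$. Apply Lemma 5(a) on $[n]\setminus\{y\}$ with $\lambda=1/4$ to get
$$P\le(1-2p)\sum_yb_y\,\frac{1+15b_y}{16}\le\alpha\,\frac{1-2p}{1-p}\cdot\frac{1+15\beta}{16}.$$
Together with (5) and (7), this yields
$$\frac{1+15\beta}{16}\ge\frac3{10}\cdot\frac{(2-9p+5p^2)(1-p)}{(1-3p+p^2)(1-2p)}\ge\frac3{10}\cdot\frac{40}{33}=\frac4{11}.$$
The second inequality holds because
$$33(2-9p+5p^2)(1-p)-40(1-3p+p^2)(1-2p)=(1-5p)(26-33p+17p^2)\ge0 .$$
Hence $\beta\ge53/165$. Choose $x$ with $b_x=\beta$.

**Step 3: the other colours.** Partition $\binom Y\ell$ into $\mathcal B$, $\mathcal W$ and the remaining family $\mathcal U$. Call their densities $b,w,u$. We have $b\ge53/165$, and $w\le1/3$ by (3) and (4). We must show $u\le w$, so suppose $u>w$.

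If $D\in\mathcal U$, then $c(D)\ne x$. Every $B\in\mathcal B$ disjoint from $D$ contains $c(D)$, because $B+x$ meets $D+c(D)$. Therefore
$$e(\mathcal U,\mathcal B)\le\frac{u\ell}{n-1-\ell}\le\frac u4 .$$
Lemma 5(b) with $\lambda=1/4$ now gives $35ub-5\sqrt{u(1-u)b(1-b)}\le8u$. Since $35b>8$ and $0<u<1$,
$$(35b-8)^2\,\frac u{1-u}\le25b(1-b). \tag{8}$$

Suppose first that $b\ge1/3$. From $u>(1-b)/2>0$ we get $u/(1-u)>(1-b)/(1+b)$. Then (8) gives
$$(35b-8)^2<25b(1+b)\le100b^2 .$$
This is impossible, since $35b-8\ge11b$.

Suppose next that $53/165\le b<1/3$. From $u\ge2/3-b$ we get $u/(1-u)\ge(2-3b)/(1+3b)$. Then (8) gives
$$(35-8/b)^2\,b(2-3b)\le25(1-b)(1+3b)\le\frac{100}3 .$$
Both $(35-8/b)^2$ and $b(2-3b)$ increase on this interval. So the left side is at least
$$\Big(\frac{535}{53}\Big)^2\cdot\frac{53}{165}\cdot\frac{171}{165}>33.9 ,$$
again a contradiction. ∎

### Proof of Theorem 2

Put $\ell=k-1$. The family $\mathcal D(\mathcal S_x)$ consists of all sets of size at most $\ell$ that avoid $x$, so it attains the bound. Assume $|\mathcal D(\mathcal F)|\ge\sum_{i\le\ell}\binom{n-1}i$.

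All differences have size at most $\ell$. Hence at most $\sum_{i<\ell}\binom{n-1}i$ sets of size at most $\ell$ fail to be differences. Differences of size $\ell$ lie in $\partial\mathcal F$, so (3) holds for $\mathcal G=\mathcal F$. Take $x,Y,\mathcal B,\mathcal W$ from Proposition 7.

Let $\mathcal N_i$ consist of the $i$-subsets of $Y$ that are disjoint from some $H\in\mathcal F$ with $x\notin H$. Since $\mathcal F$ is intersecting, $\mathcal N_\ell\cap\mathcal B=\emptyset$. Thus $|\mathcal N_\ell|\le2|\mathcal W|$.

For $1\le i\le\ell$, each member of $\mathcal N_{i-1}$ lies in at least $n-k-i\ge3\ell$ members of $\mathcal N_i$. Double counting gives $|\mathcal N_{i-1}|\le|\mathcal N_i|/3$.

A difference containing $x$ has the form $A+x$ with $A\in\mathcal N_i$ for some $i<\ell$. No member of $\mathcal W$ is a difference. Therefore
$$0\le|\mathcal D(\mathcal F)|-\sum_{i\le\ell}\binom{n-1}i\le\sum_{i<\ell}|\mathcal N_i|-|\mathcal W|\le\Big(\sum_{j=1}^\ell3^{-j}-\frac12\Big)|\mathcal N_\ell| .$$
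The last coefficient is negative, so $\mathcal N_\ell=\emptyset$. It follows that $\mathcal F\subseteq\mathcal S_x$, and the same inequality then gives $\mathcal W=\emptyset$. Hence $\mathcal F=\mathcal S_x$. ∎

### Proof of Theorem 4

Put $\ell=2k-2$, so that $n\ge5\ell+1$. Following [1], let $\mathcal G$ consist of all $(2k-1)$-sets that contain a member of $\mathcal F$. This family is intersecting. All symmetric differences have even size at most $\ell$, and those of size $\ell$ lie in $\partial\mathcal G$.

Assume $|\mathcal{SD}(\mathcal F)|\ge\sum_{i<k}\binom{n-1}{2i}$. Then at most $\sum_{i=1}^{k-1}\binom{n-1}{2i-1}$ sets of size $\ell$ lie outside $\partial\mathcal G$, so (3) holds. Take $x,Y,\mathcal B,\mathcal W$ from Proposition 7.

Let $\mathcal H=\{H\in\mathcal F:x\notin H\}$. Let $\mathcal N$ consist of the $\ell$-subsets of $Y$ that are disjoint from some member of $\mathcal H$. Again $\mathcal N\cap\mathcal B=\emptyset$, so $|\mathcal N|\le2|\mathcal W|$.

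A symmetric difference containing $x$ has the form $E+x=F\triangle H$ with $E\subseteq Y$, $x\in F$ and $H\in\mathcal H$. With $j=|F\cap H|\ge1$, we have $|E|=\ell-2j+1$ and $|H\setminus E|=j$. Also
$$\binom{n-1}{\ell-2j+1}\le4^{1-2j}\binom{n-1}\ell .$$
Apply (1) with $Z=Y$, $h=r=\ell$ and $\lambda=1/4$. The number of symmetric differences containing $x$ is at most
$$\sum_{j\ge1}4^{1-2j}\Big(\frac43\Big)^j|\mathcal N|=\frac4{11}|\mathcal N| .$$
No member of $\mathcal W$ is a symmetric difference. Hence
$$0\le|\mathcal{SD}(\mathcal F)|-\sum_{i<k}\binom{n-1}{2i}\le\Big(\frac4{11}-\frac12\Big)|\mathcal N| .$$
So equality holds and $\mathcal N=\emptyset$, which gives $\mathcal F\subseteq\mathcal S_x$. ∎

## 5. Proof of Theorem 3(i)

For $k=2$, an intersecting family is a triangle or is contained in a star, and the claim is clear. Let $k\ge3$, and put $r=k-2$ and $Q=\binom{n-1}r$.

The family $\mathcal I(\mathcal M_2)$ consists of all sets of size at most $k-1$ that meet $[3]$. Assume $|\mathcal I(\mathcal F)|\ge|\mathcal I(\mathcal M_2)|$. It suffices to show that $\mathcal F\subseteq\mathcal M_2$ after relabelling. Let $\mathcal I_j$ be the family of $(k-j)$-sets in $\mathcal I(\mathcal F)$.

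**Step 1: $\mathcal I_1$ is large.** For each $D\in\mathcal I_2$, fix $F,F'\in\mathcal F$ with $F\cap F'=D$. The 4-set $V(D)=F\triangle F'$ comes with a splitting into the pairs $F\setminus D$ and $F'\setminus D$.

Take $s$ pairwise disjoint members of $\mathcal I_2$. Draw an arrow $D\to D'$ when $V(D)$ meets $D'$. Each set sends at most four arrows.

If there is no arrow between $D$ and $D'$, then each pair in the splitting of $V(D)$ meets each pair in the splitting of $V(D')$. So $V(D)=V(D')$ and the splittings differ. Conversely, $V(D)=V(D')$ implies that there is no arrow between them.

A 4-set has three splittings, so each of our sets is joined by an arrow to all but at most two others. Thus $\binom s2\le4s+s$, which gives $s\le11$. By Fact A,
$$|\mathcal I_2|\le11\binom{n-1}{r-1}.$$

For $1\le i\le k-1$, the number of $i$-sets meeting $[3]$ is
$$\binom{n-1}{i-1}+\binom{n-2}{i-1}+\binom{n-3}{i-1}\ge\Big(3-\frac{3(i-1)}{n-1}\Big)\binom{n-1}{i-1}\ge2.85\binom{n-1}{i-1}.$$
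Also $\binom{n-1}{i-1}\le\frac1{19}\binom{n-1}i$ for $i\le r$. Comparing $\mathcal I(\mathcal F)$ with $\mathcal I(\mathcal M_2)$ level by level gives
$$|\mathcal I_1|\ge2.85\,Q-8.15\binom{n-1}{r-1}-\sum_{i<r}\binom{n-3}i\ge\Big(2.85-\frac{8.15}{19}-\frac1{18}\Big)Q>2.36\,Q. \tag{9}$$

**Step 2: choosing a good member of $\mathcal I_1$.** For each $D\in\mathcal I_1$, fix a 2-set $R(D)$ such that $D+y\in\mathcal F$ for both $y\in R(D)$.

Let $D,D'\in\mathcal I_1$ be disjoint. If $y\in R(D)\setminus D'$ and $z\in R(D')\setminus D$, then $y=z$, since $D+y$ meets $D'+z$. This gives the following property.

> $(*)$ Either one of $R(D)\setminus D'$ and $R(D')\setminus D$ is empty, or they are the same singleton.

In particular, $|R(D)\cap D'|+|R(D')\cap D|\ge2$.

Let $(A,B)$ be a random pair of disjoint $(k-1)$-subsets of $[n]$. Let $a$ be the density of $\mathcal I_1$, and put $\mu=(k-1)/(n-k+1)$. By symmetry and Lemma 5(a),
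$$\mathbb E\big[1_{\{A,B\in\mathcal I_1\}}|R(A)\cap B|\big]\ge e(\mathcal I_1,\mathcal I_1)\ge a\big((1+\mu)a-\mu\big)=a\mu\Big(\frac{|\mathcal I_1|}Q-1\Big).$$
Given $A$, each point outside $A$ lies in $B$ with probability $\mu$. By (9), there is therefore a set $D\in\mathcal I_1$, say with $R(D)=\{1,2\}$, such that
$$\sum_{y=1}^2\Pr[B\in\mathcal I_1\mid A=D,\ y\in B]>1.36 .$$

Put $Y=[n]\setminus(D\cup\{1,2\})$ and
$$\mathcal P=\Big\{C\in\tbinom Yr:C+1\in\mathcal I_1\text{ and }C+2\in\mathcal I_1\Big\}.$$
Given $A=D$ and $y\in B$, the set $B$ avoids the other point of $\{1,2\}$ with probability $1-r/(n-k)\ge18/19$. So the density of $\mathcal P$ in $\binom Yr$ exceeds
$$1-\tfrac{19}{18}\cdot0.64>0.324 .$$

**Step 3: a dominant colour.** Consider the Kneser graph induced on $\mathcal P$. Lemma 5 applies on $Y$ with $h=r$ and $\lambda=1/18$. By part (b), two disjoint families with no edge between them have densities whose product is at most $1/35^2$.

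Since $0.004\cdot0.32>1/35^2$, no union of components has density in $[0.004,0.32]$. If every component had density below $0.004$, adding them one at a time would produce such a union. Hence some component $\mathcal C$ has density greater than $0.32$. By Lemma 5(a), independent sets have density at most $1/19$, so $\mathcal C$ is not bipartite.

Let $C,C'\in\mathcal C$ be disjoint. Every member of $\mathcal F$ meets both $D+2$ and $D+1$. Therefore
$$R(C+1)\subseteq D+2,\qquad R(C'+2)\subseteq D+1 .$$
Both of these 2-sets contain a point of $D$. So $(*)$ gives $R(C+1)=\{2,z\}$ and $R(C'+2)=\{1,z\}$ with the same $z\in D$. The same argument applies with $C$ and $C'$ interchanged.

Thus every $C\in\mathcal C$ has an ordered pair $(z_1,z_2)$ of points of $D$ with $R(C+1)=\{2,z_1\}$ and $R(C+2)=\{1,z_2\}$. This pair is reversed along every edge. Since $\mathcal C$ is connected and not bipartite, all these points coincide. Call the common point $3$. Then
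$$C\cup\{1,2\},\quad C\cup\{1,3\},\quad C\cup\{2,3\}\ \in\mathcal F\qquad\text{for all }C\in\mathcal C. \tag{10}$$

**Step 4: charging.** Put $Z=[n]\setminus[3]\supseteq Y$ and $\mathcal H=\{H\in\mathcal F:|H\cap[3]|\le1\}$. Let $\mathcal N$ consist of the $r$-subsets of $Z$ that are disjoint from some member of $\mathcal H$. Let $\nu_Y$ and $\nu_Z$ be its densities in $\binom Yr$ and $\binom Zr$. By (10), $\mathcal N\cap\mathcal C=\emptyset$, so $\nu_Y<0.68$.

For $1\le j\le k$, let $\mathcal E_j$ consist of the $(k-j)$-subsets of $Z$ contained in a member of $\mathcal H$, and let $\varepsilon_j$ be its density. If $F\cap F'$ avoids $[3]$, then $F$ or $F'$ lies in $\mathcal H$. Hence
$$\mathcal I(\mathcal F)\setminus\mathcal I(\mathcal M_2)\subseteq\bigcup_{j\ge1}\mathcal E_j .$$

Now let $C\in\mathcal N\setminus\mathcal E_2$. Choose $H\in\mathcal H$ disjoint from $C$, and two points $y,z\in[3]\setminus H$. Then $C\cup\{y,z\}\notin\mathcal F$. Also no $k$-set $C\cup\{y,v\}$ with $v\in Z$ belongs to $\mathcal F$, since otherwise $C\in\mathcal E_2$. So $C+y$ lies in at most one member of $\mathcal F$, and $C+y\notin\mathcal I(\mathcal F)$. The same holds for $C+z$.

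At least $2(|\mathcal N|-|\mathcal E_2|)$ members of $\mathcal I(\mathcal M_2)$ are therefore missing from $\mathcal I(\mathcal F)$. Our assumption yields
$$2|\mathcal N|\le|\mathcal E_1|+3|\mathcal E_2|+\sum_{j\ge3}|\mathcal E_j| .$$
Now set $\lambda=(k-1)/(n-2k)\le1/18$ and divide by $\binom{n-3}r$:
$$2\nu_Z\le\Big(1+\frac1\lambda\Big)\varepsilon_1+3\varepsilon_2+\sum_{j\ge3}\lambda^{j-2}\varepsilon_j. \tag{11}$$

Let $X\in\{Y,Z\}$ satisfy $\nu_X\le0.68$. Since $|X|\ge n-k-1$, Lemma 6 applies to $X\subseteq Z$ with $h=k-1$ and this $\lambda$. We have
$$\frac{0.32}{(17/18-0.68)^2}<5,\qquad\frac{0.32}{((17/18)^2-0.68)^2}<8 .$$
So (2) gives $\varepsilon_1\le5\lambda^2\nu_X$ and $\varepsilon_2\le8\lambda^2\nu_X$. Using (1) for $j\ge3$, inequality (11) becomes
$$2\nu_Z\le\Big(5\lambda+29\lambda^2+\frac\lambda{(1-\lambda)^2(1-2\lambda)}\Big)\nu_X\le\frac12\,\nu_X .$$
Taking $X=Y$ gives $\nu_Z\le0.17$. We may then take $X=Z$, which gives $\nu_Z=0$. Hence $\mathcal H=\emptyset$, that is, $\mathcal F\subseteq\mathcal M_2$. ∎

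## 6. Proof of Theorem 3(ii)

Consider the classical $2$-$(6,3,2)$ design with blocks
$$123,\ 124,\ 135,\ 146,\ 156,\ 236,\ 245,\ 256,\ 345,\ 346 .$$
Any two blocks meet. Every subset of $[6]$ of size one or two is the intersection of two blocks. Let $\mathcal F$ be the intersecting family of all $k$-sets containing a block.

Then $\mathcal I(\mathcal F)$ contains every set $D$ of either of the following types:

- $|D|\le k-1$ and $|D\cap[6]|\ge2$;
- $|D|\le k-2$ and $|D\cap[6]|=1$.

To see this, choose two blocks $T,T'$ whose intersection is a pair in $D$ (first type) or the point of $D\cap[6]$ (second type). The sets $D\cup T$ and $D\cup T'$ have size at most $k$ and intersect exactly in $D$. Extend them to $k$-sets using distinct new points.

Let $n=4k$ and $k\to\infty$, and put $L=\sum_{i<k}\binom ni$. A uniformly random set of size less than $k$ has size $k-j$ with probability tending to $2\cdot3^{-j}$, for each fixed $j\ge1$. Given this size, its trace on a fixed finite set converges to the product distribution with parameter $1/4$. Hence
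$$\frac{|\mathcal I(\mathcal F)|}L\ge1-\Big(\frac34\Big)^6-\frac23\cdot6\cdot\frac14\Big(\frac34\Big)^5-o(1)=\frac{2395}{4096}-o(1).$$

We show that $|\mathcal I(\mathcal M_t)|/L\le\frac{37}{64}+o(1)$ uniformly in $t$. This suffices, since $\frac{37}{64}=\frac{2368}{4096}$. For $t=1$ and $t=2$ the limits are $1/4$ and $37/64$.

For $t\ge3$, let $P_t$ be the probability that a random $(k-1)$-set has at least $t-1$ points in $[2t-1]$. Every $(k-1)$-set in $\mathcal I(\mathcal M_t)$ has this property. So, uniformly in $t$,
$$\frac{|\mathcal I(\mathcal M_t)|}L\le\frac13+\frac23P_t+o(1).$$
We have $P_3\to47/128$ and $P_4\to3991/16384<47/128$.

For $t\ge5$, the number of points in $[2t-1]$ is hypergeometric, with mean at most $(2t-1)/4$ and variance at most $3(2t-1)/16$. Cantelli's inequality gives
$$P_t\le\frac{3(2t-1)}{3(2t-1)+(2t-3)^2}\le\frac{27}{76}<\frac{47}{128}.$$
Finally, $\frac13+\frac23\cdot\frac{47}{128}=\frac{37}{64}$. ∎
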